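\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=0.9in]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{prior}{Prior}
\newtheorem{remark}{Remark}

\title{Bernstein--von Mises theorems for nonlinear functionals\\ without bias correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit prior in the Gaussian white noise model whose ordinary posterior satisfies the semiparametric Bernstein--von Mises theorem for all smooth integral functionals $\int T(x,f(x))dx$ at once, whenever the truth has H\"older smoothness $s>1/4$. The functionals are not corrected, and the prior depends neither on the data, nor on $T$, nor on $s$. Earlier theorems required $s>1/2$, or treated the squared norm after a bias correction. The same posterior contracts at the minimax $L^2$ rate for $0<s\le1$, and for $s\le1/4$ it attains the minimax rate for this class of functionals up to logarithms. A lower bound shows that our conditions on $s$ and on the regularity of $T$ in $x$ cannot be improved by any posterior, apart from boundary cases. The prior is a scale mixture of Gaussians, parametrised so that the posterior bias of a squared coefficient is exactly the score of its hyperparameter. In density estimation we obtain the same Bernstein--von Mises theorem for a P\'olya tree whose precision parameters are scaled by the observed cell counts.
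\end{abstract}

\tableofcontents

\section{Introduction}

A posterior distribution is computed once and then used for every quantity of interest. Semiparametric Bernstein--von Mises (BvM) theorems say when this practice produces efficient estimators and valid confidence intervals. For linear functionals of an unknown function $f$ the theory is well developed, and one prior can serve a large class of functionals, even adaptively \cite{RR12,CN14,Ray17}. Less is known for nonlinear functionals. The basic examples are the integral functionals
\[
\Psi_T(f)=\int_0^1T(x,f(x))\,dx,
\]
which include the squared norm and the entropy. If the truth $f_0$ has smoothness $s>1/4$, each of them can be estimated efficiently by an estimator built for that purpose, and below $1/4$ the rate $n^{-1/2}$ is in general unattainable \cite{BR88,BM95,Lau96,KP96,Nem00}. The available BvM theorems for the posterior of $\Psi_T(f)$ stop at $s>1/2$. Below this value the second-order term in the expansion of $\Psi_T$, of size $n^{-2s/(2s+1)}$, exceeds $n^{-1/2}$.

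Work on the range $1/4<s\le1/2$ has concentrated on the squared norm. Ritov, Bickel, Gamst and Kleijn \cite{RBGK14} show that the usual rate-optimal priors are not $\sqrt n$-consistent for it, and offer this as evidence of a general weakness of Bayesian inference in high dimension; see also \cite{Rit25}. They give a data-dependent prior designed for this functional, and an abstract argument that priors with good global and local rates exist. Castillo and Rousseau \cite{CR15} prove a BvM theorem for $\|f\|_2^2$ after subtracting a deterministic bias. In the discussion of their Theorem 3.1 they leave open whether some prior makes the subtraction unnecessary. The one-step posterior of \cite{YFHR25} applies to general functionals, but needs the second-order term to be negligible. Recently Rosa \cite{Ros26} used Stein's method to identify the posterior bias with a prior-weighted divergence. Subtracting it gives BvM theorems for corrected squared norms for $s>1/4$, in white noise and in density estimation. For general $T$ his result requires $s>1/2$, and he leaves the search for a correction reaching $s>1/4$ to future work.

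We show that no correction is needed. Let $\gamma$ be the H\"older regularity of $T$ in its first argument.
\begin{enumerate}
\item In white noise, a single explicit prior satisfies the BvM theorem uniformly over all $\Psi_T$ whenever
\begin{equation}\label{eq:region}
s>1/4\quad\text{and}\quad\gamma+\max(s,1/2)>1
\end{equation}
(Theorem \ref{thm:wn}). For the squared norm the result extends to Sobolev classes, which answers the question of \cite{CR15} (Corollary \ref{cor:norm}).
\item If either inequality in \eqref{eq:region} is strictly reversed, no posterior and no other plug-in procedure is uniformly $\sqrt n$-consistent. For the first inequality this is classical. For the second it is Theorem \ref{thm:lower}, which shows where corrections that depend on the functional are unavoidable.
\item In density estimation the BvM theorem holds under \eqref{eq:region} for a P\'olya tree (Theorem \ref{thm:density}). This covers the range left open in \cite{Ros26}. Here the prior of each split uses the number of observations in the cell being split, so it is not free of the data.
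\end{enumerate}

The construction rests on two observations. First, if a Gaussian coefficient is given prior variance $(e^{2\alpha}-1)/(2n)$, then the posterior mean of Rosa's correction is proportional to the derivative in $\alpha$ of the log marginal likelihood. A posterior that is free to choose $\alpha$ therefore removes its own bias. Second, a general $T$ requires this to happen locally and at every spatial scale, and then the constraint $\alpha\ge0$ causes overfitting. We avoid this by building $\alpha$ from expensive increments attached to nested intervals. The cost of an increment forces the posterior to underfit slightly wherever it uses one, and this turns one-sided local bounds on the bias into two-sided bounds.

Several ingredients have precedents. Variances shared within blocks appear in \cite{GZ16}, and tree-structured precisions for P\'olya trees in \cite{Ma17}, in both cases for adaptive estimation of $f$. Leaving the coarse levels unshrunk follows \cite{Ray17}. Haar expansions of nonquadratic functionals go back to \cite{KP96}, and our expansion of the gradient is a Haar version of Bony's paralinearisation \cite{Bon81}. The request that one estimator serve many functionals is the plug-in property of Bickel and Ritov \cite{BR03}, who showed that it fails for rate-optimal estimators and the class of all bounded linear functionals. Under monotonicity, plug-in results for integral functionals are given in \cite{MS19}.

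Section \ref{sec:general} proves two results that do not depend on the model. Section \ref{sec:applications} applies them to white noise and to density estimation, and contains the lower bound. Two computations are deferred to the Appendix.

\section{General results}\label{sec:general}

\subsection{Setting and notation}

Write $L=\ln n$ and $\eps_n=n^{-s/(2s+1)}$. Throughout, $n$ is large. Let $\DD_j$ be the set of the $2^j$ dyadic subintervals of $[0,1]$ of length $2^{-j}$. An interval $I$ with halves $I^+$ and $I^-$ carries the Haar function $\psi_I=|I|^{-1/2}(1_{I^+}-1_{I^-})$. For a function $g$ put
\[
g_I=\langle g,\psi_I\rangle,\qquad\bar g_I=|I|^{-1}\int_Ig .
\]
Our priors have a coarse resolution $p=2^{J_0}$ with
\[
n^{1/3}\le p\le\sqrt n/L^2 .
\]
We call $p$ \emph{minimal} or \emph{maximal} if it is the smallest or the largest such power of two. The $L^2$ projection onto the functions that are constant on each element of $\DD_{J_0}$ is denoted by $\pi_p$.

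Fix $R>0$ and nondegenerate compact intervals $K$ and $U$, with $K$ in the interior of $U$. For $0<s\le1$, let $\CC^s$ be the set of $f_0:[0,1]\to K$ with $|f_0(x)-f_0(x')|\le R|x-x'|^s$. These sets decrease with $s$, and their elements satisfy $|f_{0I}|\le R|I|^{s+1/2}$. For $0<\gamma\le1$, let $\TT_\gamma$ be the set of measurable, locally bounded $T:[0,1]\times\RR\to\RR$ whose first two derivatives $T',T''$ in the second argument exist on $[0,1]\times U$ and satisfy there
\[
|T'|\vee|T''|\le1,\qquad|T'(x,u)-T'(x',u)|\le|x-x'|^\gamma,\qquad|T''(x,u)-T''(x',u')|\le|x-x'|^\gamma+|u-u'|.
\]
Up to a constant factor this includes $u^2$, $|u|^3$, and the entropy integrand $u\ln u$ when $U\subset(0,\infty)$. The gradient of $\Psi_T$ at $f_0$ is $\dot\Psi_T=T'(\cdot,f_0(\cdot))$, a function of H\"older regularity $s\wedge\gamma$.

We write $\EE_0$ for expectation over the data and $\PP$ for the joint law of the data and of a draw from the posterior. An event holds \emph{with high probability} if its complement has $\PP$-probability $O(1/n)$, uniformly in $f_0$. Equivalently, the expected posterior mass of its complement is $O(1/n)$. The bounded Lipschitz distance is $d_{BL}$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $s,\gamma,R,K,U$ and on the prior constant $\kappa$ below, but not on $n$, $f_0$ or $T$.

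\subsection{A prior that calibrates itself}

\paragraph{Heuristic derivation.} Consider one observation $y\sim\NN(\vt,1)$ and the prior $\vt\sim\NN(0,(e^{2\alpha}-1)/2)$, where $\alpha\ge0$. The posterior is $\NN(\rho y,\rho)$ with $\rho=\rho(\alpha)=\tanh\alpha$. The unbiased estimator of $\vt^2$ exceeds the posterior mean of $\vt^2$ by
\[
M(\alpha,y)=y^2-1-(\rho^2y^2+\rho)=(1-\rho^2)y^2-(1+\rho).
\]
This is the posterior mean of the divergence correction of \cite{Ros26} for one coordinate. Up to a constant, the log marginal likelihood is $\ell(\alpha)=\frac12\{\rho y^2+\ln(1-\rho)\}$. Since $\rho'=1-\rho^2$,
\begin{equation}\label{eq:score}
2\ell'(\alpha)=M(\alpha,y).
\end{equation}
Hence, if the marginal likelihood is stationary under a common shift of $\alpha$ on a set of coordinates, the biases sum to zero on that set. This is true however much $\alpha$ varies within the set, so hyperparameters acting at different spatial scales can simply be added.

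\paragraph{Formal argument.} Fix a level $j$ with $2^j\le n^2$. In this subsection $I$ ranges over $\DD_j$. A \emph{block} is an element $B$ of $\DD_0\cup\dots\cup\DD_j$, and it contains $k_B=2^j|B|$ intervals $I$. The hyperprior at level $j$ is
\begin{equation}\label{eq:hyper}
\alpha_I=\sum_{B\supset I}\frac{m_B}{\sqrt{k_B}},\qquad(m_B)\text{ independent},\qquad\Pi[m_B\ge t]=n^{-\kappa t},\quad t=0,1,2,\dots,
\end{equation}
where the $m_B$ are integer valued and $\kappa\ge\kappa_0$ is fixed. The universal constant $\kappa_0$ is specified in the proof of Theorem \ref{thm:calibration}. A block is \emph{active} if $m_B\ge1$. We write $\rho_I=\rho(\alpha_I)$.

In density estimation \eqref{eq:score} holds only approximately, so we allow an error $\eta$. In white noise $\eta=0$. A random variable $\xi$ is \emph{standard sub-Gaussian} if $\EE e^{t\xi}\le e^{t^2/2}$ for all real $t$. It is then centred, with variance at most one.

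\begin{assumption}\label{ass:level}
The vector $\vt_0\in\RR^{\DD_j}$ and the number $\eta\in[0,1/2]$ are deterministic, and the random vectors $y,m,\vt$ satisfy the following.
\begin{itemize}
\item[(a)] The variables $\chi_I=y_I-\vt_{0I}$ are independent and standard sub-Gaussian, with $\Var\chi_I\ge1-\eta\min(1,\vt_{0I}^2)$. Each $|y_I|$ is stochastically larger than the absolute value of some standard sub-Gaussian variable of variance one.
\item[(b)] Given $y$, the law of $m$ is proportional to $\exp\{\sum_I\ell_I(\alpha_I)-\kappa L\sum_Bm_B\}$. The functions $\ell_I$ depend on $y$, are continuous on $[0,\infty)$, and are continuously differentiable on $(0,\infty)$.
\item[(c)] Given $(y,m)$, we have $\vt_I=\rho_Iy_I+\sqrt{\rho_I}\,\zeta_I$ with independent standard sub-Gaussian $\zeta_I$.
\item[(d)] Outside an event of probability $O(n^{-2})$, every $I$ satisfies $\Var(\zeta_I\mid y,m)\ge1-\eta$ and
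\[
|2\ell_I'(\alpha)-M(\alpha,y_I)|\le\eta\rho(\alpha),\qquad0<\alpha\le\alpha_I+1 .
\]
\end{itemize}
\end{assumption}

We need only one fact about the posterior of $m$: a single step cannot increase its probability by much.

\begin{lemma}\label{lem:local}
Under Assumption \ref{ass:level}(b), outside an event of probability at most $4n^{-2}$, all blocks $B$ satisfy, with $\Delta=k_B^{-1/2}$,
\begin{align}
\sum_{I\subset B}\{\ell_I(\alpha_I+\Delta)-\ell_I(\alpha_I)\}&\le(\kappa+4)L,\label{eq:up}\\
\sum_{I\subset B}\{\ell_I(\alpha_I)-\ell_I(\alpha_I-\Delta)\}&\ge(\kappa-4)L\quad\text{if $B$ is active.}\label{eq:down}
\end{align}
\end{lemma}
\begin{proof}
Let $\nu$ be the law of $m$ given $y$, and let $m^{B\pm}$ be $m$ with $m_B$ replaced by $m_B\pm1$. For each block and each sign, the set $\{m:\nu(m^{B\pm})>n^4\nu(m)\}$ has $\nu$-mass at most $n^{-4}\sum_m\nu(m^{B\pm})\le n^{-4}$. There are fewer than $2n^2$ blocks. Outside these sets, taking logarithms gives \eqref{eq:up} and \eqref{eq:down}.
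\end{proof}

The next theorem says that a posterior draw is close to the truth and has nearly the same energy as the truth on the blocks of every scale.

\begin{theorem}\label{thm:calibration}
Under Assumption \ref{ass:level}, the following hold outside an event of probability $O(n^{-2})$.
\begin{enumerate}
\item $\|\vt-\vt_0\|_\infty\lesssim\sqrt L\min(1,\|\vt_0\|_\infty)$ and $\|\vt\|_2\lesssim\sqrt L\,\|\vt_0\|_2$.
\item For all $0\le i\le j$,
\[
\sum_{B\in\DD_i}\Big|\sum_{I\subset B}(\vt_I^2-\vt_{0I}^2)\Big|\lesssim L2^{i/2}\big(2^{j/2}+\|\vt_0\|_2\big)+\eta\min(2^j,\|\vt_0\|_2^2).
\]
\item If $2^j\ge L^2$, then $\|\vt-\vt_0\|_2\lesssim2^{j/2}\min(1,\|\vt_0\|_\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: concentration.} Let $\xi_1,\dots,\xi_k$ be independent and standard sub-Gaussian, and let $c\in\RR^k$. By the Chernoff bound and Bernstein's inequality for sub-exponential variables \cite[Chapter 2]{Ver18}, there is a universal $C_0$ such that, with probability at least $1-4n^{-4}$,
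\begin{equation}\label{eq:conc}
\Big|\sum c_l\xi_l\Big|\le\sqrt{8L}\,\|c\|_2,\qquad\Big|\sum(\xi_l^2-\EE\xi_l^2)\Big|\le C_0L\sqrt k .
\end{equation}
We set $\kappa_0=\max(40,2C_0+16)$. By (a), on an enlarged probability space there are independent standard sub-Gaussian variables $z_I$ of variance one with $|z_I|\le|y_I|$. On every block we apply \eqref{eq:conc} to $(\chi_I)$ with $c_I=\vt_{0I}$, and to $(z_I)$. Conditionally on $(y,m)$ we also apply it to $(\zeta_I)$, and to $(\sqrt{\rho_I}\zeta_I)$ with $c_I=\rho_Iy_I$. We work on the event where all these bounds, (d), \eqref{eq:up} and \eqref{eq:down} hold. Its complement has probability $O(n^{-2})$. Put
\[
S_B(t)=\sum_{I\subset B}M(\alpha_I+t,y_I),\qquad S_B=S_B(0),\qquad P_B=\sum_{I\subset B}\rho_I,\qquad\Theta_B=\sum_{I\subset B}\vt_{0I}^2 .
\]

\emph{Step 2: one-sided bounds.} We claim that
\begin{align}
S_B&\le6\kappa L\sqrt{k_B}+3\eta P_B&&\text{for every block,}\label{eq:upper}\\
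S_B&\ge\tfrac12\kappa L\sqrt{k_B}-\eta P_B&&\text{for every active block.}\label{eq:lower}
\end{align}
We have $(1-\rho^2)y^2\le M+2$, so $\partial_\alpha M=-2\rho(1-\rho^2)y^2-(1-\rho^2)\ge-2M-5$. Thus $e^{2t}(S_B(t)+\frac52k_B)$ is nondecreasing in $t$. For $0\le t\le\Delta=k_B^{-1/2}\le1$ this gives
\[
S_B(t)\ge e^{-2t}S_B-5k_Bt,\qquad S_B(-t)\le e^{2t}S_B+16k_Bt,
\]
the second for active $B$. By (d), \eqref{eq:up} and $\rho(\alpha+t)\le\rho(\alpha)+t$,
\[
\int_0^\Delta S_B(t)\,dt\le2(\kappa+4)L+\eta\Delta P_B+\eta/2 .
\]
Since $\int_0^\Delta e^{-2t}dt\ge0.4\Delta$ and $k_B\Delta^2=1$, if $S_B\ge0$ we get $0.4\Delta S_B\le2(\kappa+4)L+3+\eta\Delta P_B$. This implies \eqref{eq:upper}. For an active block, (d) and \eqref{eq:down} give
\[
2(\kappa-4)L-\eta\Delta P_B\le\int_0^\Delta S_B(-t)\,dt\le c\Delta S_B+8,\qquad c=\Delta^{-1}\int_0^\Delta e^{2t}dt\in[1,3.2].
\]
This implies \eqref{eq:lower}, because $(2\kappa-16)/3.2\ge\kappa/2$.

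\emph{Step 3: the posterior energy is controlled by the true energy.} By \eqref{eq:conc},
\[
\sum_{I\subset B}(y_I^2-1)\le\Theta_B+2\sqrt{8L\Theta_B}+C_0L\sqrt{k_B}\le2\Theta_B+(C_0+8)L\sqrt{k_B}.
\]
Subtracting \eqref{eq:lower} and using $\eta\le1/2$, we find that every active block satisfies
\[
\sum_{I\subset B}(\rho_I^2y_I^2+\rho_I)\le4\Theta_B .
\]
The maximal active blocks are disjoint, and $\rho_I=0$ outside them. Moreover, if $B$ is the smallest active block containing $I$, then $\alpha_{I'}\ge\alpha_I$ for all $I'\subset B$. These two facts give, respectively,
\begin{equation}\label{eq:energy}
\sum_I(\rho_I^2y_I^2+\rho_I)\le4\|\vt_0\|_2^2,\qquad\max_I\rho_I\le4\|\vt_0\|_\infty^2 .
\end{equation}
In particular $P:=\sum_I\rho_I\le\min(2^j,4\|\vt_0\|_2^2)$.

\emph{Step 4: two-sided bounds.} On a maximal active block, \eqref{eq:lower} and \eqref{eq:conc} give $S_B\ge\sum_{I\subset B}(z_I^2-1)-\eta P_B$. If $I$ lies in no active block, then $M(\alpha_I,y_I)=y_I^2-1\ge z_I^2-1$. Adding these inequalities,
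\[
S_{[0,1]}\ge\sum_I(z_I^2-1)-\eta P\ge-C_0L2^{j/2}-\eta P .
\]
Together with \eqref{eq:upper}, this single lower bound controls every scale $i$:
\begin{equation}\label{eq:twosided}
\sum_{B\in\DD_i}|S_B|=2\sum_{B\in\DD_i}(S_B)_+-S_{[0,1]}\lesssim L2^{(i+j)/2}+\eta P .
\end{equation}

\emph{Step 5: conclusion.} By (c),
\[
\vt_I^2-\vt_{0I}^2=-M(\alpha_I,y_I)+\{2\vt_{0I}\chi_I+2\rho_I^{3/2}y_I\zeta_I\}+\{(\chi_I^2-1)+\rho_I(\zeta_I^2-1)\}.
\]
Sum over $I\subset B$, take absolute values, and sum over $B\in\DD_i$. The first term is bounded by \eqref{eq:twosided}. The second contributes $O(\sqrt L\,2^{i/2}\|\vt_0\|_2)$, by \eqref{eq:conc}, Cauchy--Schwarz over the blocks and \eqref{eq:energy}. The third contributes $O(L2^{(i+j)/2})$ after centring, and the centring costs at most $\eta\min(2^j,\|\vt_0\|_2^2)+\eta P$. This proves item 2.

For the other items we use
\[
|\vt_I-\vt_{0I}|\le|\chi_I|+|\zeta_I|+\{M(\alpha_I,y_I)+2\}^{1/2},\qquad|\vt_I|\le2\|\vt_0\|_\infty(|y_I|+|\zeta_I|).
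\]
The first inequality holds because $(1-\rho)^2\le1-\rho^2$. The second follows from \eqref{eq:energy}, and we use it when $\|\vt_0\|_\infty\le1$. Applying \eqref{eq:conc} and \eqref{eq:upper} with $B=I$ gives the supremum norm bound. Applying them with $B=[0,1]$ gives item 3. Finally $\|\vt\|_2^2\le2\sum_I(\rho_I^2y_I^2+\rho_I\zeta_I^2)\lesssim L\|\vt_0\|_2^2$ by \eqref{eq:energy}.
\end{proof}

\subsection{Linearisation of integral functionals}

This subsection is deterministic. We show that matching local energies is enough to cancel the second-order term of every $\Psi_T$. Let $f_0\in\CC^s$, let $f$ have finitely many nonzero Haar coefficients, and suppose that $h=f-f_0$ satisfies
\begin{equation}\label{eq:coef}
\Big|\int h\Big|\vee\sup_I|h_I|\lesssim\sqrt{L/n},\qquad|h_I|\lesssim\sqrt L\,|I|^{s+1/2}\quad\text{for }|I|\le1/p .
\end{equation}
The quantity to be bounded is
\[
\Rem_\gamma(f)=\sup_{T\in\TT_\gamma}\big|\Psi_T(f)-\Psi_T(f_0)-\langle\pi_p\dot\Psi_T,f-f_0\rangle\big| .
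\]
Call an array $(c_B)$, indexed by the dyadic intervals, \emph{$s$-regular} if $|c_{[0,1]}|\le1$ and $|c_{B^\pm}-c_B|\le|B|^s$. Such arrays are uniformly bounded. The averages of a bounded $s$-H\"older function form a constant multiple of an $s$-regular array, and so does the product of two $s$-regular arrays. For $d\in\RR^{\DD_j}$ define
\[
\|d\|_{(s)}=\sup_{c\ s\text{-regular}}\Big|\sum_{I\in\DD_j}c_Id_I\Big|,\qquad\En_s(f)=\sum_{j\ge J_0}\big\|(f_I^2-f_{0I}^2)_{I\in\DD_j}\big\|_{(s)} .
\]
When $s\le1/2<\gamma$ we set
\[
r_n=\begin{cases}L^3\,n^{-1/2}\,p^{-\min(s-1/4,\ \gamma-1/2)}&\text{if }s>1/4,\\ L^3\,\eps_n^3&\text{if }s\le1/4.\end{cases}
\]
For $s\le1/2$, let $J_*$ be the real number with $2^{J_*}=n^{1/(2s+1)}$. Then $2^{J_*}\ge p$ and
\begin{equation}\label{eq:cube}
\eps_n^3=n^{-1/2}\,2^{J_*(1/2-2s)},\qquad\text{so that}\quad L^3\eps_n^3\le r_n .
\end{equation}

\begin{theorem}\label{thm:linear}
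Under \eqref{eq:coef} we have $\|f-f_0\|_\infty\lesssim\sqrt L(\eps_n+\sqrt{p/n})$. Moreover:
\begin{enumerate}
\item for all $s$ and $\gamma$, $\ \Rem_\gamma(f)\lesssim L(\eps_n^2+p/n+p^{-s-s\wedge\gamma})$;
\item if $s\le1/2<\gamma$, then $\Rem_\gamma(f)\lesssim\En_s(f)+Lp/n+r_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\beta_j=\sqrt{2^j/n}$ for $j<J_0$ and $\beta_j=\min(\sqrt{2^j/n},2^{-js})$ for $j\ge J_0$. By \eqref{eq:coef}, $|h_I|\lesssim\sqrt L\,2^{-j/2}\beta_j$ for $I\in\DD_j$. Summing over levels gives the supremum norm bound. In particular $f$ takes values in $U$.

Let $g=\dot\Psi_T$. Then $\langle g-\pi_pg,h\rangle=\sum_{|I|\le1/p}g_Ih_I$. Since $|g_I|\lesssim|I|^{s\wedge\gamma+1/2}$, this sum is $O(\sqrt L\,p^{-s-s\wedge\gamma})$. Item 1 follows from a first-order Taylor expansion.

Now let $s\le1/2<\gamma$. The function $w=T''(\cdot,f_0(\cdot))$ is bounded and $s$-H\"older, and $\|h\|_\infty\lesssim\sqrt L\eps_n$. Hence
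\[
\Psi_T(f)-\Psi_T(f_0)-\langle\pi_pg,h\rangle=\sum_{|I|\le1/p}g_Ih_I+\frac12\int wh^2+O(L^{3/2}\eps_n^3).
\]
On an interval $I$, the terms of the Haar series of $h$ that are coarser than $\psi_I$ sum to $\bar h_I$. Squaring the series therefore gives
\[
\int wh^2=\Big(\int w\Big)\Big(\int h\Big)^2+\sum_I\bar w_Ih_I^2+2\sum_Iw_Ih_I\bar h_I .
\]
The first term and the part $|I|>1/p$ of the second are $O(Lp/n)$. For $I\in\DD_j$ we have $|w_I|\lesssim2^{-j(s+1/2)}$ and $|\bar h_I|\lesssim\sqrt L\min(\sqrt{2^j/n},\eps_n)$. The last term is thus at most a constant times
\[
L\sum_{j\le J_*}2^{j(1-s)}/n+L\eps_n\sum_{j>J_*}2^{-2js}\lesssim L\eps_n^3 .
\]

It remains to combine $g_Ih_I$ with $\frac12\bar w_Ih_I^2$ for $|I|\le1/p$. Put $\sigma=\min(2s,\gamma)$ and fix $x_I\in I$. Expanding $T'$ in its second argument gives
\[
g(x)-g(x_I)=\bar w_I\{f_0(x)-f_0(x_I)\}+O(|I|^\sigma),\qquad x\in I .
\]
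Hence $g_I=\bar w_If_{0I}+t_I$ with $|t_I|\lesssim|I|^{\sigma+1/2}$, and
\[
g_Ih_I+\tfrac12\bar w_Ih_I^2=\tfrac12\bar w_I(f_I^2-f_{0I}^2)+t_Ih_I .
\]
The first terms on the right sum to $O(\En_s(f))$. The second terms sum to $O(\sqrt L\sum_{j\ge J_0}2^{-j\sigma}\beta_j)$. If $s>1/4$, then $\sigma>1/2$ and this is $O(\sqrt L\,n^{-1/2}p^{1/2-\sigma})$. If $s\le1/4$, then $\sigma=2s$ and it is $O(L^{3/2}\eps_n^3)$ by \eqref{eq:cube}. Both are $O(r_n)$, and all the bounds are uniform in $T$.
\end{proof}

The following lemma converts the conclusion of Theorem \ref{thm:calibration} into a bound on $\En_s$. It is proved in the Appendix.

\begin{lemma}\label{lem:sum}
Let $s\le1/2<\gamma$ and $2^{J_1}\le n^2$. Suppose that $d^j\in\RR^{\DD_j}$ and $e_j\ge0$ satisfy, for $J_0\le j\le J_1$ and $0\le i\le j$,
\[
\sum_{B\in\DD_i}\Big|\sum_{I\subset B}d^j_I\Big|\lesssim L\min\Big\{2^{i/2}\Big(\frac{2^{j/2}}n+\frac{2^{-js}}{\sqrt n}\Big),\ 2^{-2js}\Big\}+e_j .
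\]
Then $\sum_j\|d^j\|_{(s)}\lesssim r_n+\sum_je_j$.
\end{lemma}

\section{Applications}\label{sec:applications}

\subsection{White noise model}

We observe $dY(x)=f_0(x)dx+n^{-1/2}dW(x)$ on $[0,1]$, and write $W(g)=\int g\,dW$.

\begin{prior}\label{prior:wn}
Let $2^{J_1}\le n^2<2^{J_1+1}$. For each level $J_0\le j\le J_1$, draw $(\alpha_I)_{I\in\DD_j}$ from \eqref{eq:hyper}, independently across levels. Given these, the Haar coefficients of $f$ are independent. The integral $\int f$ and the coefficients of levels $j<J_0$ are $\NN(0,1)$, those of levels $j>J_1$ vanish, and
\[
f_I\sim\NN\Big(0,\frac{e^{2\alpha_I}-1}{2n}\Big),\qquad I\in\DD_j,\quad J_0\le j\le J_1 .
\]
\end{prior}

\paragraph{General integral functionals.} An estimator of $\Psi_T(f_0)$ is efficient if it agrees up to $o_p(n^{-1/2})$ with
\[
\hat\Psi_T=\Psi_T(f_0)+n^{-1/2}W(\dot\Psi_T),
\]
and the efficient variance is $\sigma_T^2=\|\dot\Psi_T\|_2^2$. Let $\Pi_{n,T}$ be the posterior law of $\sqrt n(\Psi_T(f)-\hat\Psi_T)$.

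\begin{theorem}\label{thm:wn}
Under Prior \ref{prior:wn} the following hold for all $s,\gamma\in(0,1]$, uniformly in $f_0\in\CC^s$.
\begin{enumerate}
\item With high probability, $\|f-f_0\|_2\lesssim\eps_n+\sqrt{p/n}$ and $\|f-f_0\|_\infty\lesssim\sqrt L(\eps_n+\sqrt{p/n})$.
\item Suppose that one of the following holds, and define $\delta_n\to0$ accordingly:
\begin{itemize}
\item[(A)] $s>1/4$ and $\gamma>1/2$, with $\delta_n=Lp/\sqrt n+L^3p^{-\min(s-1/4,\ \gamma-1/2,\ 1/4)}$;
\item[(B)] $s>1/2$, $s+\gamma>1$ and $p$ is maximal, with $\delta_n=1/L$.
\end{itemize}
Then $\sqrt n\,\Rem_\gamma(f)\lesssim\delta_n$ with high probability, and
\[
\sup_{f_0\in\CC^s}\ \sup_{T\in\TT_\gamma}\EE_0\,d_{BL}\big(\Pi_{n,T},\NN(0,\sigma_T^2)\big)\lesssim\delta_n .
\]
\item If $s\le1/4$ and $\gamma>1/2$, there is a constant $C$ such that
\[
\sup_{T\in\TT_\gamma}\PP\big[|\Psi_T(f)-\Psi_T(f_0)|>CL^3n^{-3s/(2s+1)}\big]\lesssim1/n .
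\]
\end{enumerate}
\end{theorem}

With $p$ minimal, the $L^2$ rate is exactly the minimax rate $\eps_n$ for every $s\le1$, and in case (A) the Gaussian approximation has polynomially small error. With $p$ maximal, one prior covers the whole region \eqref{eq:region}, and its $L^2$ rate is minimax for $s\le1/2$. Under the conditions of item 2, if $\sigma_T>0$, the posterior median of $\Psi_T(f)$ is efficient and equal-tailed credible intervals have asymptotically exact coverage. The bound on $\Rem_\gamma$ holds for all $T$ on a single event, so joint BvM theorems for several functionals follow in the same way.

The exponent in item 3 is optimal. By \cite{LNS99}, the minimax error for the $L^3$ norm over a H\"older ball is at least $\eps_n$ divided by a power of $L$. Since $|a^{1/3}-b^{1/3}|\le|a-b|^{1/3}$, the error for $\int|f-u_0|^3$, with $u_0$ interior to $K$, is at least $\eps_n^3$ up to logarithms.

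\begin{proof}
The posterior is a product over levels. At a level $J_0\le j\le J_1$, put $y_I=\sqrt n\int\psi_I\,dY$, $\vt_I=\sqrt nf_I$ and $\vt_{0I}=\sqrt nf_{0I}$. Assumption \ref{ass:level} holds with $\eta=0$, by \eqref{eq:score} and because $|\NN(\vt_{0I},1)|$ is stochastically larger than $|\NN(0,1)|$. There are $O(L)$ levels, so with high probability the conclusions of Theorem \ref{thm:calibration} hold at all of them. Here
\[
\|\vt_0\|_\infty\lesssim\sqrt n\,2^{-j(s+1/2)},\qquad\|\vt_0\|_2\lesssim\sqrt n\,2^{-js}.
\]
The coarse levels are conjugate. For $g$ in the range of $\pi_p$,
\begin{equation}\label{eq:coarse}
\sqrt n\langle g,f-f_0\rangle\ \big|\ Y\sim\NN\Big(\frac n{n+1}W(g)-\frac{\sqrt n}{n+1}\langle g,f_0\rangle,\ \frac n{n+1}\|g\|_2^2\Big).
\end{equation}
Thus with high probability each coarse coefficient of $h=f-f_0$ is $O(\sqrt{L/n})$, and $\|\pi_ph\|_2^2\lesssim p/n$. Above level $J_1$ we have $h_I=-f_{0I}$. Item 1 of Theorem \ref{thm:calibration} now gives \eqref{eq:coef}, and Theorem \ref{thm:linear} gives the supremum norm rate. Item 3 of Theorem \ref{thm:calibration} gives
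\[
\|h\|_2^2\lesssim p/n+\sum_j\min(2^j/n,2^{-2js})\lesssim p/n+\eps_n^2 .
\]

Suppose that $s\le1/2<\gamma$. By items 1 and 2 of Theorem \ref{thm:calibration}, the arrays $d^j_I=f_I^2-f_{0I}^2$ satisfy the hypothesis of Lemma \ref{lem:sum} with $e_j=0$. The levels above $J_1$ contribute $O(n^{-4s})=O(\eps_n^3)$ to $\En_s(f)$. Therefore $\En_s(f)\lesssim r_n$, and by Theorem \ref{thm:linear}
\begin{equation}\label{eq:remainder}
\Rem_\gamma(f)\lesssim Lp/n+r_n .
\end{equation}
Item 3 follows from \eqref{eq:remainder} and from \eqref{eq:coarse} with $g=\pi_p\dot\Psi_T$.

In case (A), \eqref{eq:remainder} applied with $s\wedge1/2$ in place of $s$ gives $\sqrt n\,\Rem_\gamma(f)\lesssim\delta_n$. In case (B) the same bound follows from item 1 of Theorem \ref{thm:linear}, because $s>1/2$ and $s+s\wedge\gamma>1$. In both cases, with high probability,
\[
\sqrt n(\Psi_T(f)-\hat\Psi_T)=\sqrt n\langle\pi_p\dot\Psi_T,h\rangle-W(\dot\Psi_T)+O(\delta_n).
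\]
The bound on $d_{BL}$ follows from \eqref{eq:coarse} and $\|\dot\Psi_T-\pi_p\dot\Psi_T\|_2\lesssim p^{-s\wedge\gamma}\lesssim\delta_n$.
\end{proof}

\begin{remark}
Replace the coarse part $\pi_pf$ of a posterior draw by its posterior mean. The proof applies unchanged to the resulting randomised estimator $\hat f$. With $p$ minimal, $\hat f$ attains the minimax $L^2$ rate, and in case (A) the plug-in estimator $\Psi_T(\hat f)$ is efficient for every $T\in\TT_\gamma$. This is a plug-in property in the sense of \cite{BR03}, in a range where $\hat f$ may converge more slowly than $n^{-1/4}$.
\end{remark}

\paragraph{Squared norm functional.} The question of \cite{CR15} concerns Sobolev classes in an arbitrary orthonormal basis $(\phi_k)_{k\ge1}$. Identify $\phi_1$ with the constant function, and the $\phi_k$ with $2^j<k\le2^{j+1}$ with the $\psi_I$, $I\in\DD_j$. This defines Prior \ref{prior:wn} and $\pi_p$ in that basis.

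\begin{corollary}\label{cor:norm}
Let $s>0$ and $\sum_kk^{2s}\langle f_0,\phi_k\rangle^2\le R^2$. Under Prior \ref{prior:wn}, with high probability,
\[
\big|\|f\|_2^2-\|f_0\|_2^2-2\langle\pi_pf_0,f-f_0\rangle\big|\lesssim p/n+L\big(n^{-4s/(4s+1)}+p^{-s}n^{-1/2}\big).
\]
For $s>1/4$, the uncorrected posterior of $\|f\|_2^2$ therefore satisfies the BvM theorem with efficient centring and variance $4\|f_0\|_2^2$. For $s\le1/4$ it contracts at the minimax rate $n^{-4s/(4s+1)}$ up to a factor $L$.
\end{corollary}

\begin{proof}
The expression inside the absolute value equals $\|\pi_ph\|_2^2+\sum_{j\ge J_0}\sum_{I\in\DD_j}(f_I^2-f_{0I}^2)$. Theorem \ref{thm:calibration} places no condition on $\vt_0$, and here $\|\vt_0\|_2\lesssim\sqrt n2^{-js}$. By its item 1 and its item 2 with $i=0$, a level $j\le J_1$ contributes
\[
O\big(L\min(2^{j/2}/n,2^{-2js})+L2^{-js}n^{-1/2}\big).
\]
The higher levels contribute $O(n^{-4s})$. Sum over $j$ and use \eqref{eq:coarse}.
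\end{proof}

\paragraph{Optimality of the conditions.} For $s<1/4$ the squared norm cannot be estimated at rate $n^{-1/2}$ \cite{LNS99,Nem00}. The second condition in \eqref{eq:region} has a different origin. It is the price of using one distribution for all functionals. Let $u_0$ be the midpoint of $K$, and let $\TT_\gamma^0$ consist of the elements of $\TT_\gamma$ of the form $a(x)u$ or $c(u-u_0)^2$. For $s>1/4$, each of these functionals can be estimated efficiently on its own.

\begin{theorem}\label{thm:lower}
Suppose that $\gamma+\max(s,1/2)<1$. There is $\delta>0$ such that every sequence of possibly randomised $L^2$-valued estimators $\tilde f$ satisfies
\[
\liminf_{n\to\infty}\ \sup_{f_0\in\CC^s}\ \sup_{T\in\TT^0_\gamma}\PP\big[|\Psi_T(\tilde f)-\Psi_T(f_0)|>n^{-1/2+\delta}\big]\ge\frac12 .
\]
In particular this applies to a draw from the posterior of any prior, whether or not that prior depends on the data.
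\end{theorem}

\begin{proof}
The quadratic functional forces $\tilde f$ to have little energy, and it then cannot correlate enough with a weak signal. Since the classes $\CC^s$ are nested, we may assume that $s\ge1/2$ and $s+\gamma<1$. Put $\tau=n^{-1/2+\delta}$ and $N=\lceil n^{1/2+2\delta}\rceil$, where $\delta$ is so small that
\[
\tau N^{s+\gamma}\to0,\qquad\tau N^{2s-1}\to0 .
\]
Take a smooth function $\varphi$ supported in $(0,1)$ with $\|\varphi\|_2=1$, and let $\varphi_l(x)=\sqrt N\varphi(Nx-l+1)$ for $1\le l\le N$. For $\lambda\in\{\pm1\}^N$ and $b=cN^{-s-1/2}$ set
\[
f_\lambda=u_0+b\sum_l\lambda_l\varphi_l,\qquad a_\lambda=cN^{-\gamma-1/2}\sum_l\lambda_l\varphi_l .
\]
For a small constant $c\in(0,1]$, we have $f_\lambda\in\CC^s$, and both $a_\lambda(x)u$ and $c(u-u_0)^2$ belong to $\TT_\gamma$.

Let $\lambda$ be uniform and $f_0=f_\lambda$. Let $A$ be the event that $\tilde f$ has error at most $\tau$ for both functionals. It suffices to prove that $\PP[A]\to0$. Write $v=\tilde f-u_0$ and $Z=\sum_l\lambda_l\langle v,\varphi_l\rangle$. On $A$ the quadratic functional gives $\|v\|_2^2\le Nb^2+\tau/c\lesssim\tau$. The linear functional gives $|Z-Nb|\le\tau N^{\gamma+1/2}/c=o(Nb)$, so that $Z\ge Nb/2$.

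Given $(Y,\tilde f)$, the signs $\lambda_l$ are independent with means $t_l=\tanh(nbY_l)$, where $Y_l=\int\varphi_l\,(dY-u_0dx)$. Hence $\EE[Z^2\mid Y,\tilde f]\le\|v\|_2^2(1+\sum_lt_l^2)$. Moreover $\EE t_l^2\le n^2b^2(b^2+1/n)\le2nb^2$, since $nb^2\le1$. By Markov's inequality,
\[
\PP[A]\lesssim\frac{\tau(1+Nnb^2)}{N^2b^2}\lesssim\tau N^{2s-1}+\frac{\tau n}N\to0 .\qedhere
\]
\end{proof}

\subsection{Density model with P\'olya tree priors}

Let $X_1,\dots,X_n$ be independent with law $P_0$ and density $f_0\in\CC^s$, where now $K\subset(0,\infty)$. Let $P_n$ be the empirical measure and $N_I=nP_n[I]$. A positive density is described by its splits $\xi_I\in(-1,1)$, defined by $\bar f_{I^\pm}=\bar f_I(1\pm\xi_I)$. Thus $f_I=|I|^{1/2}\bar f_I\xi_I$, and the true splits satisfy $|\xi_{0I}|\lesssim|I|^s$.

\begin{prior}\label{prior:density}
Let $p$ be maximal and $2^{J_1}\le n/L^3<2^{J_1+1}$. The masses of the intervals in $\DD_{J_0}$ have the Dirichlet$(1,\dots,1)$ distribution. Independently, draw the $\alpha_I$ of the levels $J_0\le j\le J_1$ as in Prior \ref{prior:wn}. Given these, the splits at those levels are independent, with
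\[
\frac{1+\xi_I}2\sim\mathrm{Beta}(a_I,a_I),\qquad a_I=\frac{N_I\vee1}{e^{2\alpha_I}-1}.
\]
We set $\xi_I=0$ if $\alpha_I=0$, and at all levels above $J_1$.
\end{prior}

The split $\xi_I$ enters the likelihood through a binomial experiment with $N_I$ trials. Its prior uses the size of that experiment and not its outcome, much as a $g$-prior uses the design of a regression. The posterior is defined by Bayes' formula with the $N_I$ in $a_I$ held fixed. The efficient centring and variance are now
\[
\hat\Psi_T=\Psi_T(f_0)+(P_n-P_0)[\dot\Psi_T],\qquad\sigma_T^2=\Var_{P_0}\dot\Psi_T,
\]
and $\Pi_{n,T}$ is defined as before.

\begin{theorem}\label{thm:density}
Assume \eqref{eq:region}. Under Prior \ref{prior:density}, with high probability, $\|f-f_0\|_\infty\lesssim\sqrt L(\eps_n+\sqrt{p/n})$ and $\sqrt n\,\Rem_\gamma(f)\lesssim1/L$. Moreover, uniformly over the densities $f_0\in\CC^s$,
\[
\sup_{T\in\TT_\gamma}\EE_0\,d_{BL}\big(\Pi_{n,T},\NN(0,\sigma_T^2)\big)\lesssim1/L .
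\]
\end{theorem}

For comparison, \cite{Ros26} obtains the error $1/L$ for integral functionals when $s>1/2$ and $\gamma>1/2$, assuming only that $T''$ is bounded. The proof uses the following substitute for \eqref{eq:score}, which is established in the Appendix. Here $\mathrm B$ is the Beta function.

\begin{lemma}\label{lem:beta}
Let $N\ge1$, $y^2\le N/4$, $N^\pm=(N\pm y\sqrt N)/2$ and
\[
\ell(\alpha)=\ln\frac{2^N\,\mathrm B(a+N^+,a+N^-)}{\mathrm B(a,a)},\qquad a=\frac N{e^{2\alpha}-1}.
\]
Then for $\alpha>0$ we have $2\ell'(\alpha)=(1-\rho^2)y^2(1+q_1)-(1+\rho)(1+q_2)$, where
\[
0\le q_1\le6\rho(1+y^2)/N,\qquad0\le q_2\le\rho(e^{2\alpha}+1)/N .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The likelihood is the product of a multinomial factor for the coarse masses and of the factors $(1+\xi_I)^{N_{I^+}}(1-\xi_I)^{N_{I^-}}$. The posterior is therefore again a product over levels. Put $n_j=n2^{-j}$, so that $n_j\ge L^3$ for $j\le J_1$. By Bernstein's inequality, with high probability,
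\begin{equation}\label{eq:counts}
N_I=n_j\bar f_{0I}\{1+O(\sqrt{L/n_j})\},\qquad I\in\DD_j,\quad j\le J_1 .
\end{equation}

\emph{Step 1: verification of Assumption \ref{ass:level}.} Fix $J_0\le j\le J_1$ and condition on counts $(N_I)_{I\in\DD_j}$ satisfying \eqref{eq:counts}. The $N_{I^+}$ are then independent binomial variables. Define
\[
y_I=\frac{N_{I^+}-N_{I^-}}{\sqrt{N_I}},\qquad\vt_I=\sqrt{N_I}\,\xi_I,\qquad\vt_{0I}=\sqrt{N_I}\,\xi_{0I},\qquad\mu_j=n_j2^{-2js},\qquad\eta_j=\frac{C(L+\mu_j)^2}{n_j},
\]
with $C$ a large constant. Then $\|\vt_0\|_\infty^2\lesssim\mu_j$. Since $s>1/4$ and $p$ is maximal, $\eta_j\lesssim1/L+np^{-1-4s}\to0$.

By Hoeffding's lemma, $\chi_I$ is standard sub-Gaussian. Its variance is $1-\vt_{0I}^2/N_I$. Relative to the case $\xi_{0I}=0$, the law of $|y_I|$ has a density proportional to $\cosh(\sqrt{N_I}\,|y_I|\operatorname{artanh}\xi_{0I})$. This is nondecreasing in $|y_I|$, which gives the stochastic ordering and proves (a). Condition (b) holds with the functions $\ell_I$ of Lemma \ref{lem:beta}, extended by $\ell_I(0)=0$.

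Given the data and $\alpha_I>0$, the variable $(1+\xi_I)/2$ has a Beta distribution whose parameters sum to $N_I/\rho_I$, and $\vt_I$ has mean $\rho_Iy_I$. By \cite[Theorem 2.1]{MA17}, a centred $\mathrm{Beta}(a,b)$ variable has Laplace transform at most $\exp\{t^2/(8(a+b+1))\}$. This gives (c). The formula for the variance of a Beta distribution gives
\[
\Var(\zeta_I\mid y,m)=\frac{1-\rho_I^2y_I^2/N_I}{1+\rho_I/N_I}\ge1-\frac{1+y_I^2}{N_I}.
\]
When $\alpha_I=0$ we take $\zeta_I$ standard normal.

Outside an event of probability $O(n^{-2})$, we have $\max_Iy_I^2\lesssim L+\mu_j=o(n_j)$ and the conclusion of Lemma \ref{lem:local}. Then Lemma \ref{lem:beta} applies with $q_1\le1$. If $\alpha_I>0$, apply \eqref{eq:down} to the smallest active block containing $I$. It yields an interval $I'$ and a point $\alpha\ge\alpha_{I'}-1\ge\alpha_I-1$ with $\ell'_{I'}(\alpha)>0$. By Lemma \ref{lem:beta},
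\[
1<2(1-\rho(\alpha)^2)y_{I'}^2\le8e^{-2\alpha}y_{I'}^2 .
\]
Thus $e^{2\alpha_I}\lesssim L+\mu_j$ for all $I$. A second use of Lemma \ref{lem:beta} gives $|2\ell_I'(\alpha)-M(\alpha,y_I)|\le y_I^2q_1+2q_2\le\eta_j\rho(\alpha)$ for $\alpha\le\alpha_I+1$. This proves (d). With high probability the conclusions of Theorem \ref{thm:calibration} therefore hold at all levels.

\emph{Step 2: verification of \eqref{eq:coef}.} The posterior masses of the intervals $I\in\DD_{J_0}$ can be written as $G_I/G$, where $G=\sum_IG_I$ and the $G_I$ are independent sums of $1+N_I$ standard exponential variables. Bernstein's inequality and \eqref{eq:counts} show that, with high probability,
\begin{equation}\label{eq:averages}
\bar f_I=\bar f_{0I}\{1+O(\sqrt{L/n_j})\},\qquad I\in\DD_j,
\end{equation}
for all $j\le J_0$. For $J_0\le j\le J_1$, Theorem \ref{thm:calibration} gives $|\xi_I-\xi_{0I}|\lesssim\sqrt L\min(n_j^{-1/2},2^{-js})$. Multiplying the factors $(1\pm\xi_I)/(1\pm\xi_{0I})$ along the tree extends \eqref{eq:averages} to all $j\le J_1$. Now \eqref{eq:coef} follows from $h_I=\frac12|I|^{1/2}(\bar h_{I^+}-\bar h_{I^-})$ below level $J_0$, from $h_I=|I|^{1/2}(\bar f_I\xi_I-\bar f_{0I}\xi_{0I})$ between $J_0$ and $J_1$, and from $h_I=-f_{0I}$ above $J_1$. Theorem \ref{thm:linear} gives the supremum norm bound. If $s>1/2$, its first item also gives $\sqrt n\,\Rem_\gamma(f)\lesssim1/L$.

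\emph{Step 3: the range $1/4<s\le1/2<\gamma$.} Put $d^j_I=(\vt_I^2-\vt_{0I}^2)/n$. By Theorem \ref{thm:calibration}, Lemma \ref{lem:sum} applies with
\[
e_j=\eta_j\min(1,\mu_j)/n_j\lesssim L^2(2^{-2js}/n_j+2^{-4js}).
\]
Since $f_I^2=|I|\bar f_I^2\vt_I^2/N_I$, and similarly for $f_0$, \eqref{eq:counts} and \eqref{eq:averages} give
\[
\sum_{I\in\DD_j}\big|f_I^2-f_{0I}^2-\bar f_{0I}d_I^j\big|\lesssim\sqrt{L/n_j}\ \frac{\|\vt\|_2^2+\|\vt_0\|_2^2}n\lesssim L^{3/2}\,2^{-2js}n_j^{-1/2}.
\]
Multiplication by $(\bar f_{0I})$ increases $\|\cdot\|_{(s)}$ by at most a constant factor. Also $\sum_{j\ge J_0}2^{-2js}n_j^{-1/2}\lesssim n^{-1/2}p^{1/2-2s}$. Adding the levels above $J_1$, we obtain
\[
\En_s(f)\lesssim r_n+L^2p^{-4s}+(n/L^3)^{-2s}.
\]
Each term is smaller than $n^{-1/2}$ by a power of $n$. Item 2 of Theorem \ref{thm:linear} gives $\sqrt n\,\Rem_\gamma(f)\lesssim1/L$.

\emph{Step 4: the linear term.} Let $g=\pi_p\dot\Psi_T$ and
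\[
\tilde g=\frac1{n+p}\sum_{I\in\DD_{J_0}}(1+N_I)\bar g_I=P_n[g]+O(p/n).
\]
Since $\sqrt n\,\EE_0|(P_n-P_0)[g-\dot\Psi_T]|\lesssim p^{-s\wedge\gamma}$, it remains to consider
\[
\sqrt n(\langle g,f\rangle-\tilde g)=\frac nG\cdot\frac1{\sqrt n}\sum_{I\in\DD_{J_0}}(\bar g_I-\tilde g)(G_I-1-N_I).
\]
With high probability $n/G=1+O(\sqrt{L/n})$. Given the data, the second factor is a sum of $n+p$ independent centred exponential variables with coefficients bounded by $2n^{-1/2}$. Its variance $v=n^{-1}\sum_I(1+N_I)(\bar g_I-\tilde g)^2$ satisfies $\EE_0|v-\sigma_T^2|\lesssim p^{-s\wedge\gamma}+n^{-1/2}$. The Wasserstein distance between a sum of independent centred variables and the Gaussian law with the same variance $v$ is at most a constant times the sum of the third absolute moments divided by $v$ \cite[Chapter 3]{CGS11}. Here that bound is $O(n^{-1/2})$. All these errors are $O(1/L)$, which completes the proof.
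\end{proof}

\begin{remark}
Some questions remain open. We have no analogue of Prior \ref{prior:density} that is free of the data. Identity \eqref{eq:score} uses the noise level, which in density estimation depends on $f_0$, and replacing $N_I$ by $n\int_If$ destroys the independence of the levels. We have not treated the boundary $\gamma+\max(s,1/2)=1$, or the extension to higher dimension, where the Haar basis must eventually be replaced. Finally, $\kappa_0$ was chosen to keep the proof short, and we make no claim about performance at moderate sample sizes.
\end{remark}

\section{AI disclosure}

This paper, including its proofs, was written by an AI model. It has not been refereed.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:sum}}

Write $c_I$ as $c_{[0,1]}$ plus the increments of $c$ along the chain of ancestors of $I$. This gives
\[
\|d^j\|_{(s)}\le2\sum_{i=0}^j2^{-is}\sum_{B\in\DD_i}\Big|\sum_{I\subset B}d_I^j\Big| .
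\]
The terms $e_j$ contribute $O(\sum_je_j)$, and we omit them from now on. Both $i$ and $j$ take $O(L)$ values.

For $j\le J_*$ we have $2^{j/2}/n\le2^{-js}/\sqrt n$. Since $s\le1/2$,
\[
\|d^j\|_{(s)}\lesssim Ln^{-1/2}2^{-js}\sum_{i\le j}2^{i(1/2-s)}\lesssim L^2n^{-1/2}2^{j(1/2-2s)} .
\]
If $s>1/4$, the sum over $j\ge J_0$ is $O(L^2n^{-1/2}p^{1/2-2s})$. If $s\le1/4$, the sum over $j\le J_*$ is $O(L^3\eps_n^3)$ by \eqref{eq:cube}.

For $j>J_*$, the minimum in the hypothesis is at most $2(2^{(i+j)/2}/n)^t(2^{-2js})^{1-t}$ for every $t\in[0,1]$. If $s>1/4$, take $t=1/2$:
\[
\|d^j\|_{(s)}\lesssim Ln^{-1/2}2^{-j(s-1/4)}\sum_i2^{-i(s-1/4)} .
\]
The sum over $j\ge J_0$ is $O(Ln^{-1/2}p^{1/4-s})$. If $s\le1/4$, take $t=2s$:
\[
\|d^j\|_{(s)}\lesssim L^2n^{-2s}2^{-js(1-4s)}\le L^2n^{-2s}2^{-J_*s(1-4s)}=L^2\eps_n^3 .
\]
The sum over $j$ is $O(L^3\eps_n^3)$. In every case the total is $O(r_n)$.\qed

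\subsection{Proof of Lemma \ref{lem:beta}}

Let $\Lambda=(\ln\Gamma)'$ and $H(x)=\Lambda(x+\frac12)-\Lambda(x)$. Put $d=y\sqrt N/2$ and $b=a+N/2=N/(2\rho)$. Then
\[
\frac{d^2}{b^2}=\frac{\rho^2y^2}N\le\frac14,\qquad\frac{\partial a}{\partial\alpha}=-\frac{N(1-\rho^2)}{2\rho^2},\qquad\frac1{2a}-\frac1{2b}=\frac{\rho^2}{N(1-\rho)} .
\]
The duplication formula $2\Lambda(2x)=2\Lambda(x)+H(x)+2\ln2$ gives
\[
\frac{\partial\ell}{\partial a}=-\{2\Lambda(b)-\Lambda(b+d)-\Lambda(b-d)\}+\{H(a)-H(b)\}.
\]
We use the series $\Lambda(x)=\mathrm{const}+\sum_{k\ge0}\{(k+1)^{-1}-(x+k)^{-1}\}$. The first bracket equals
\[
\sum_{k\ge0}\frac{2d^2}{(b+k)^3}\Big(1-\frac{d^2}{(b+k)^2}\Big)^{-1}=\frac{d^2}{b^2}(1+q_1).
\]
Here $b^{-2}\le\sum_k2(b+k)^{-3}\le b^{-2}(1+2/b)$, and the second factor in the sum lies between $1$ and $1+2d^2/b^2$. Therefore $0\le q_1\le2d^2/b^2+3/b\le6\rho(1+y^2)/N$.

For the second bracket, $-H'(x)=\sum_{k\ge0}\{F(k)-F(k+\frac12)\}$ with $F(t)=(x+t)^{-2}$. By convexity of $F$, the $k$-th term is at least $\frac12\{F(k)-F(k+1)\}$, and for $k\ge1$ it is at most $\frac12\{F(k-\frac12)-F(k+\frac12)\}$. Hence
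\[
\frac1{2x^2}\le-H'(x)\le F(0)-\tfrac12F(\tfrac12)\le\frac1{2x^2}\Big(1+\frac1x\Big).
\]
Integrating from $a$ to $b$ gives $H(a)-H(b)=(\frac1{2a}-\frac1{2b})(1+q_2)$, with $0\le q_2\le1/a=\rho(e^{2\alpha}+1)/N$. Multiplying $\partial\ell/\partial a$ by $2\,\partial a/\partial\alpha$ gives the stated formula.\qed

\end{document}
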